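\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\NR{N^1_\R}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\BigCone}{Big}

\begin{document}

\title{\large\bfseries Zariski chambers and orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives a short proof of the theorem of Bauer, K\"uronya and
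Szemberg \cite{BKS} on the variation of volumes and stable base loci
in the big cone of a surface.

For a divisor $D$ on a smooth projective surface $X$, the \emph{volume}
$$
   \vol(D)=\limsup_{k\to\infty}\frac{h^0(X,kD)}{k^2/2}
$$
measures the growth of the linear series $|kD|$, and the \emph{stable
base locus} $\SB(D)$ is the set of points that are base points of all
of them. Both make sense for $\Q$-divisors, and the volume of a real
class is defined by continuous extension from the rational ones. Both
are governed by the Zariski decomposition $D=P_D+N_D$ into a positive
and a negative part. The result in question says that they depend on
$D$ in a simple way.

\begin{maintheorem}[Bauer--K\"uronya--Szemberg]
The big cone of a smooth projective surface is the disjoint union of a
locally finite family of rational locally polyhedral convex cones,
each member $\Sigma$ of which has these properties:
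\begin{itemize}
\item[\rm(i)] All $D\in\Sigma$ have negative parts with the same
   support.
\item[\rm(ii)] The volume agrees on $\Sigma$ with one homogeneous
   polynomial of degree two.
\item[\rm(iii)] All divisors in the interior of $\Sigma$ have the same
   stable base locus.
\end{itemize}
\end{maintheorem}

Here $\Sigma$ is called \emph{rational locally polyhedral} if every big
class has a neighborhood in which $\Sigma$ is the solution set of
finitely many linear inequalities, strict or weak, with rational
coefficients.

The idea of the proof is as follows. Once the set $S$ of components of
$N_D$ is prescribed, the only candidate for $N_D$ is the orthogonal
projection of $D$ to the span of $S$. This candidate is linear in $D$.
The difficulty is that the remainder has to be nef, which is an
infinite set of conditions. But if $D=A+E$ with $A$ ample and $E$
effective, then \emph{every} candidate, right or wrong, is bounded above
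by $E$. So the remainder is always $A$ plus an effective divisor, and
only the components of $E$ need to be tested. This proves local
finiteness and polyhedrality in one step, with one explicit inequality
for each component of $E$. The same bound leads to (ii) and (iii).

In \cite{BKS}, polyhedrality is reached through the local structure of
the nef cone and a study of the boundary, the interior and the closure
of a chamber. Local finiteness needs a separate induction, which
follows a ray in an ample direction from wall to wall, and (iii) rests
on Zariski's theorems on fixed components and base points
\cite[Theorems 6.1, 8.1, 9.1, 10.1]{Zar}. Denisi \cite{Den} adopts the
strategy of \cite{BKS} to construct chambers on holomorphic symplectic
manifolds. A second route to (iii), due to Ein, Lazarsfeld,
Musta\c t\u a, Nakamaye and Popa \cite[Examples 1.11 and 1.17]{ELMNP},
passes through Nakamaye's theorem \cite{Nak}. None of these steps is
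needed here, and neither is the Hodge index theorem.

The ingredients that we do use are known. The bound,
Lemma~\ref{bound}, is Zariski's negativity argument; see
\cite[\S7]{Zar}, \cite[Lemmas 14.9 and 14.10]{Bad} and
\cite[\S5]{BCK}. Translates of the ample cone already serve as
neighborhoods in \cite{BKS}, and subtracting a small ample divisor to
control a base locus is Nakamaye's idea. Closest to our argument are
the piecewise linearity results of K\"uronya, Lozovanu and Maclean
\cite[Proposition 2.1]{KLM}, who use the minimality of $N_D$ along a
segment, and of Boucksom and Jonsson \cite[\S5]{BJ}, who use that $N_D$
is an orthogonal projection on each chamber; see also \cite[\S3]{CE}.
The contribution of this note is to apply the bound also to classes
\emph{outside} the chamber under consideration. That is what produces
its defining inequalities.

Section~1 constructs the chambers and proves (i). Sections~2 and~3
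prove (iii) and (ii), respectively. So that no work is hidden in the
existence and uniqueness of Zariski decompositions, Section~4 derives
these from the same lemma.

\medskip
\textbf{Conventions.} Throughout, $X$ is a smooth projective surface
over an algebraically closed field. Curves are reduced and irreducible.
Divisors have real coefficients unless stated otherwise, and $F\le G$
means that $G-F$ is effective (possibly zero). We use the same letter
for a divisor and for its class in the finite-dimensional space
$\NR(X)$. The following basic facts are assumed (see
\cite[Chapters 1 and 2]{PAG}). Ampleness is a numerical property, the
ample classes form an open convex cone, and the sum of an ample and a
nef divisor is ample. A divisor is big if and only if it is the sum of
an ample and an effective one. The volume of $\Q$-divisors is
homogeneous of degree two, and $\vol(P)=P^2$ for a nef $\Q$-divisor
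$P$, by asymptotic Riemann--Roch.

\section{Zariski chambers}

Call a finite set $S$ of curves \emph{negative definite} if $F^2<0$ for
every non-zero divisor $F$ supported on $S$. The empty set is allowed.
The \emph{Zariski decomposition} of a big divisor $D$ is the unique
expression $D=P_D+N_D$ in which $P_D$ is nef, $N_D$ is effective, and
the set $\Neg(D)$ of components of $N_D$ is negative definite and
orthogonal to $P_D$ (\cite{Zar}, \cite{Fuj}, or
Proposition~\ref{existence} below). By uniqueness, $N_D$ depends only
on the class of $D$. The \emph{chamber} of a negative definite set $S$
is
$$
   \Sigma_S=\{\,D\in\BigCone(X)\mid\Neg(D)=S\,\}.
$$
The chambers partition the big cone, and they satisfy (i) by
definition. The goal of this section is:

\begin{theorem}\label{chambers}
The chambers $\Sigma_S$ form a locally finite family of rational
locally polyhedral convex cones.
\end{theorem}

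We first fix notation. If $S$ is negative definite, then every divisor
$D$ splits uniquely as
$$
   D=p_S(D)+n_S(D),\qquad n_S(D)=\sum_{C\in S}a_{S,C}(D)\,C,
$$
with $p_S(D)\cdot C=0$ for all $C\in S$. The coefficients $a_{S,C}(D)$,
which may have either sign, are obtained by applying the inverse of the
intersection matrix of $S$ to the vector $(D\cdot C)_{C\in S}$. Hence
they are rational linear forms on $\NR(X)$. The uniqueness of Zariski
decompositions gives
\begin{equation}\label{global}
   \Sigma_S=\{\,D\in\BigCone(X)\mid
   a_{S,C}(D)>0\text{ for all }C\in S,\ \ p_S(D)\text{ is nef}\,\},
\end{equation}
and for $D\in\Sigma_S$ we have $P_D=p_S(D)$ and $N_D=n_S(D)$. In
particular, $\Sigma_S$ is a convex cone, and $P_D$ and $N_D$ are
$\Q$-divisors whenever $D$ is one.

\begin{lemma}\label{bound}
Let $S$ be a negative definite set, $D$ any divisor, and $E$ an
effective divisor such that $(D-E)\cdot C\ge0$ for all $C\in S$. Then
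$$
   n_S(D)\le E.
$$
\end{lemma}

\begin{proof}
Write $n_S(D)-E=F-G$, where $F$ and $G$ are effective and have no common
component. Since $E$ is effective, $F$ is supported on $S$. From
$D-E=p_S(D)+F-G$ we get
$$
   0\le(D-E)\cdot F=F^2-F\cdot G\le F^2 .
$$
As $S$ is negative definite, $F=0$.
\end{proof}

For an arbitrary finite set $T$ of curves, put
$$
   U_T=\{\,A+E\mid A\text{ ample},\
   E\text{ effective and supported on }T\,\}\subset\NR(X).
$$
These sets are open, being unions of translates of the ample cone, and
their union is $\BigCone(X)$. Within $U_T$, a chamber is defined by one
inequality for each curve in $T$:

\begin{proposition}\label{local}
If $\Sigma_S$ meets $U_T$, then $S\subset T$. For a negative definite
set $S\subset T$, a class $D\in U_T$ lies in $\Sigma_S$ if and only if
\begin{equation}\label{inequalities}
   a_{S,C}(D)>0\ \text{ for }C\in S
   \qquad\text{and}\qquad
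   p_S(D)\cdot C\ge0\ \text{ for }C\in T\setminus S.
\end{equation}
\end{proposition}

\begin{proof}
Let $D=A+E$ as in the definition of $U_T$. By Lemma~\ref{bound} we have
$n_S(D)\le E$ for every negative definite set $S$. For $S=\Neg(D)$ this
says $N_D\le E$, which proves the first assertion. For any negative
definite $S\subset T$ it shows that
$$
   p_S(D)=A+\bigl(E-n_S(D)\bigr)
$$
is the sum of an ample divisor and an effective divisor supported on
$T$. So $p_S(D)$ is positive on all curves outside $T$. It vanishes on
the curves in $S$, and is therefore nef exactly when it is non-negative
on those in $T\setminus S$. Now apply \eqref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chambers}]
Every big class lies in one of the open sets $U_T$. By
Proposition~\ref{local}, at most $2^{|T|}$ chambers meet $U_T$, and each
of them is defined there by $|T|$ rational linear inequalities.
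\end{proof}

The lemma also gives a closed formula for the negative part.

\begin{corollary}\label{maximum}
For $D\in U_T$ one has
$$
   N_D=\max_S\,n_S(D),
$$
where $S$ runs through the negative definite subsets of $T$ and the
maximum is taken coefficient by coefficient. In particular, the class
$P_D$ depends continuously on $D\in\BigCone(X)$.
\end{corollary}

\begin{proof}
Lemma~\ref{bound} with $E=N_D$ gives $n_S(D)\le N_D$ for all $S$, and
equality holds for $S=\Neg(D)\subset T$. A maximum of finitely many
linear forms is continuous.
\end{proof}

\begin{remark}
(a) For $S\subset T$, the closure of $\Sigma_S$ is defined in $U_T$ by
the weak form of the inequalities \eqref{inequalities}. Indeed, if
$D\in U_T$ satisfies the weak form, then $D+\varepsilon\sum_{C\in S}C$
lies in $U_T$ and satisfies \eqref{inequalities} for all
$\varepsilon>0$.

(b) In \cite{BKS} a chamber is labelled by a big and nef divisor $P$,
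and consists of the $D$ for which $\Neg(D)$ is the set of curves
orthogonal to $P$. These are the same chambers as ours (compare
\cite{BFN}). To find a label for $\Sigma_S$, take $P=p_S(A)$ with $A$
ample, as in \cite{BKS}. Lemma~\ref{bound} with $E=0$ shows that $P-A$
is effective and supported on $S$. Hence $P$ is big, nef, and
orthogonal precisely to the curves in $S$.

(c) Every chamber has interior points. With $P$ as in (b), the class
$P+\sum_{C\in S}C$ lies in $\Sigma_S\cap U_S$, and this set is open by
Proposition~\ref{local} with $T=S$.
\end{remark}

\section{Stable base loci}

We prove (iii) in the following form.

\begin{theorem}\label{loci}
If the class of a $\Q$-divisor $D$ lies in the interior of $\Sigma_S$,
then
$$
   \SB(D)=\bigcup_{C\in S}C.
$$
\end{theorem}

Let $D$ be any big $\Q$-divisor, and let $k>0$ be an integer such that
$kD$ is integral. If $F\in|kD|$, then $D-\frac1kF$ is numerically
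trivial. Lemma~\ref{bound}, with $S=\Neg(D)$ and $E=\frac1kF$, thus
yields the familiar inequality
\begin{equation}\label{fixed}
   kN_D\le F\qquad\text{for all }F\in|kD|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{loci}]
By \eqref{fixed}, the curves in $S$ are contained in $\SB(D)$. For the
converse, choose an ample $\Q$-divisor $A$ so small that $D'=D-A$ still
lies in $\Sigma_S$. Then
$$
   D=(P_{D'}+A)+N_{D'}
$$
is the sum of an ample $\Q$-divisor and an effective $\Q$-divisor
supported on $S$. A sufficiently divisible multiple of the first
summand is base point free. The same multiple of $D$ therefore has no
base points outside $\bigcup_{C\in S}C$.
\end{proof}

\begin{remark}
For a real class $D$, the role of the stable base locus is played in
\cite{BKS} and \cite{ELMNP} by $B_+(D)=\SB(D-A)$, where $A$ is a
sufficiently small ample divisor such that $D-A$ is a $\Q$-divisor. If
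$D$ is interior to $\Sigma_S$, then so is $D-A$. Hence
$B_+(D)=\bigcup_{C\in S}C$, and (iii) holds for real classes as well.
\end{remark}

\section{Volumes}

The next statement is (ii), and it completes the proof of the theorem
in the introduction.

\begin{theorem}\label{volume}
Let $S=\{C_1,\dots,C_r\}$ be negative definite, and let $(m_{ij})$ be
the inverse of the matrix $(C_i\cdot C_j)$. Then for all $D\in\Sigma_S$
$$
   \vol(D)=p_S(D)^2=D^2-\sum_{i,j}m_{ij}\,(D\cdot C_i)(D\cdot C_j),
$$
and the right-hand side is a non-zero quadratic form on $\NR(X)$.
\end{theorem}

\begin{proof}
Let $D$ be a big $\Q$-divisor. Whenever $kD$ and $kN_D$ are integral,
\eqref{fixed} gives $|kD|=|kP_D|+kN_D$. Hence
$$
   \vol(D)=\vol(P_D)=P_D^2 .
$$
As $P_D^2$ is continuous in $D$ by Corollary~\ref{maximum}, the equality
$\vol(D)=P_D^2$ extends to all big real classes. On $\Sigma_S$ we have
$P_D^2=p_S(D)^2=D^2-n_S(D)^2$, and substituting
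$n_S(D)=\sum_{i,j}m_{ij}(D\cdot C_j)\,C_i$ gives the stated formula. The
value of this form at an ample class $A$ is $A^2-n_S(A)^2\ge A^2>0$.
\end{proof}

\begin{example}
Suppose that $T$ consists of two curves with $C_1^2=C_2^2=-2$ and
$C_1\cdot C_2=1$, and put $x_i=D\cdot C_i$. Whatever other curves $X$
may contain, Proposition~\ref{local} and Theorem~\ref{volume} give the
complete picture on $U_T$:
$$
\renewcommand\arraystretch{1.3}
\begin{array}{l|l|l}
   S & \Sigma_S\cap U_T & \vol(D)\\ \hline
   \varnothing & x_1\ge0,\ \ x_2\ge0 & D^2\\
   \{C_1\} & x_1<0,\ \ x_1+2x_2\ge0 & D^2+\frac12x_1^2\\
   \{C_2\} & x_2<0,\ \ 2x_1+x_2\ge0 & D^2+\frac12x_2^2\\
   \{C_1,C_2\} & 2x_1+x_2<0,\ \ x_1+2x_2<0
      & D^2+\frac23(x_1^2+x_1x_2+x_2^2)
\end{array}
$$
\end{example}

\section{An auxiliary result}

We close with the classical result of Zariski \cite{Zar} and Fujita
\cite{Fuj} that is presupposed in the statement of the theorem. The
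proof is Zariski's procedure (see \cite[\S5]{BCK}), carried out one
curve at a time. It relies only on Lemma~\ref{bound}, whose proof made
no use of Zariski decompositions. A different short proof was given by
Bauer \cite{Bau}.

\begin{proposition}\label{existence}
Every big divisor $D$ has exactly one Zariski decomposition.
\end{proposition}

\begin{proof}
Suppose that $P+N$ and $P'+N'$ are Zariski decompositions of $D$, and
let $S$ be the set of components of $N$. Then $N=n_S(D)\le N'$ by
Lemma~\ref{bound}. By symmetry, $N=N'$.

For existence, note that the curves of a negative definite set have
linearly independent classes, so there are at most $\dim\NR(X)$ of
them. We may therefore choose $S$ maximal among the negative definite
sets with $n_S(D)\ge0$; the empty set is one such. It suffices to show
that $p_S(D)$ is nef.

Assume that $p_S(D)\cdot C<0$ for a curve $C$. Then $C\notin S$, so
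Lemma~\ref{bound}, applied to the divisor $C$ with $E=0$, shows that
$Q=p_S(C)=C-n_S(C)$ is effective. It is supported on $S'=S\cup\{C\}$,
and
$$
   D\cdot Q=p_S(D)\cdot Q=p_S(D)\cdot C<0.
$$
Since $D$ is the sum of an ample and an effective divisor, $Q$ cannot be
nef. The only curve on which $Q$ can be negative is $C$, and so
$Q^2=Q\cdot C<0$. The space of divisors supported on $S'$ is the
orthogonal sum of $\R Q$ and the space of divisors supported on $S$. It
follows that $S'$ is negative definite and that
$$
   n_{S'}(D)=n_S(D)+\frac{D\cdot Q}{Q^2}\,Q\ge0 .
$$
This contradicts the maximality of $S$.
\end{proof}

\end{document}
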